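# Error Exponents for Gauss-Markov Random Fields on General Proximity Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hypothesis testing between two Gauss-Markov random fields (GMRFs) is studied for nodes placed in the plane by a Poisson or binomial process. Each field is specified by a proximity graph and by the correlation along its edges. The graphs may have cycles, both hypotheses may be correlated, and the fields may be observed in noise. The generalized eigenvalues of the two covariance matrices are shown to obey a law of large numbers. Their limit law determines the Neyman-Pearson exponent at every fixed level and, given the node locations, the whole trade-off between the two error exponents. No weak-correlation or spatial-mixing condition is needed. For $k$-nearest-neighbor graphs with a nugget, the trade-off is also found for errors averaged over the locations. For the nearest-neighbor graph, a necessary and sufficient condition for a finite exponent is given.

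## I. Introduction

Sensors that sample one physical field return dependent measurements. A convenient model for them is a GMRF in which a proximity graph decides which nodes interact, and the correlation of adjacent nodes is a function $g$ of their distance. For a network of $n$ nodes at fixed density, let $P_M(n)$ be the least miss probability at a given false-alarm level. The basic measure of detection performance is

$$D=-\lim_{n\to\infty}\frac1n\log P_M(n).\tag{1}$$

Anandkumar, Tong and Swami [1] evaluated $D$ under five restrictions:

1. The graph is the nearest-neighbor graph (NNG), which is acyclic.
2. The observations are independent under the null hypothesis.
3. The field is observed without noise.
4. The false-alarm level does not decay with $n$.
5. The function $g$ decreases to zero and has a nugget, that is, $g(0)<1$.

They identify the first four as limits of their method. This paper relaxes all five in one theorem.

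The main obstacle is the presence of cycles. On a forest, the inverse covariance has an explicit local form, and the log-likelihood ratio (LLR) is a sum over edges. On a general graph, the inverse covariance solves a global optimization problem, and each entry can depend on every node location. Laws of large numbers (LLNs) for local functionals then do not apply directly.

### A. Related Work and Contributions

Anandkumar, Tong and Willsky [2] allow a Markov field under each hypothesis and obtain the fixed-level exponent for acyclic graphs. Anandkumar, Yukich and Willsky [3] prove limit laws, including one for the entropy rate, on stabilizing graphs under a spatial-mixing condition. Both works concern general Markov fields, whereas ours is Gaussian. Exponents for hidden fields are known on the line, with regular [4] or irregular [5] sampling, and on the square lattice [6]. GMRFs with prescribed edge correlations go back to Dempster [7]. Csikvári and Szegedy [8] study their determinants when all edge correlations are equal.

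Our main result is Theorem 2. It covers the $k$-nearest-neighbor, disc, Gabriel, relative-neighborhood and Delaunay graphs and the minimal spanning tree. The correlation may be arbitrarily strong, and $g(r)=e^{-ar}$, which has no nugget, is allowed. Theorem 3 treats exponentially small errors averaged over the node locations. Theorem 4 determines when the formula of [1] stays finite and shows that our condition on short-range correlation has the best possible exponent.

The proof adapts two ideas from mathematical physics. A weighted estimate in the style of Agmon [9] bounds the inverse covariance by the local geometry, which lets us cut the field into independent cells. The argument of Mermin and Wagner [10] shows that in the plane a few large eigenvalues cannot carry a fixed share of the variance. We also use stabilization as defined by Penrose and Yukich [11], and standard arguments that pass from the LLR to exponents [12], [13].

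### B. Notation and Organization

A set $V$ of $N$ nodes has positions $x_i\in\mathbb R^2$. Put $R_{ij}=|x_i-x_j|$ and $\rho_i=\min_{j\ne i}R_{ij}$. In a graph on $V$, we write $i\sim j$ for adjacency and $\ell_i$ for the length of the longest edge at $i$ (zero if there is none). Set

$$h_i=1+\mathrm{Deg}(i)+\ell_i,\qquad v_i=\sum_{j\in V}(1+R_{ij})^{-3}.$$

The symbol $\preceq$ is the positive-semidefinite order. For positive-definite $X,Y$, let $t_1(X,Y)\ge\dots\ge t_N(X,Y)$ be the logarithms of the eigenvalues of $Y^{-1}X$, and put

$$d(X,Y)=\sum_k|t_k|,\qquad \Phi(X,Y)=\sum_k(e^{t_k}-1-t_k).$$

Thus $\Phi$ is twice the Kullback-Leibler divergence of $\mathcal N(0,X)$ from $\mathcal N(0,Y)$. The letter $C$ denotes constants that depend only on the model.

Sections II and III define the field and give deterministic estimates. Sections IV and V set up the testing problem. Section VI contains the theorems, and Section VII concludes. Proofs are in the Appendix.

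## II. Gauss-Markov Random Field

Let $G$ be a graph on $V$ and let $g:(0,\infty)\to(-1,1)$ be measurable. A *completion* is a positive-definite matrix $S$ with $S_{ii}=1$ and $S_{ij}=g(R_{ij})$ for $i\sim j$. If a completion exists, then exactly one completion has an inverse that vanishes at all non-adjacent pairs $i\neq j$ [7], [14].

**Definition 1 (GMRF).** This completion is denoted by $\Gamma$. The GMRF of $(G,g)$ is $\mathcal N(0,\Gamma)$, and $A=\Gamma^{-1}$ is its *potential matrix*.

On a forest this is the model of [1]. There, by [1, Theorem 1],

$$A_{ii}=1+\sum_{j\sim i}\frac{g^2(R_{ij})}{1-g^2(R_{ij})},\qquad A_{ij}=\frac{-g(R_{ij})}{1-g^2(R_{ij})}\quad(i\sim j).\tag{2}$$

## III. Dependency Graphs with Cycles

### A. Potential Matrix

Every completion $S$ agrees with $\Gamma$ wherever $A$ is nonzero. Hence

$$\sum_jA_{ij}S_{ij}=1\qquad\text{for every } i.\tag{3}$$

This identity replaces (2).

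**Lemma 1 (Weighted Bound).** Suppose some completion satisfies $S\succeq\mathrm{diag}(\delta_i)$ with $\delta_i>0$. If $\chi:V\to\mathbb R$ satisfies $\sum_{j\sim i}(\chi_i-\chi_j)^2\le\delta_i\chi_i^2$ for all $i$, then

$$\sum_i\delta_i\chi_i^2A_{ii}\le2\sum_i\chi_i^2 .$$

Put $a_i=h_i^3A_{ii}$. From $|A_{ij}|\le\sqrt{A_{ii}A_{jj}}$ we get

$$A\preceq\mathrm{diag}\big((1+\mathrm{Deg}(i))A_{ii}\big)\preceq\mathrm{diag}(a_i),\qquad\sum_{i,j}|A_{ij}|R_{ij}^2\le\sum_ia_i.\tag{4}$$

### B. Covariance Matrix

For $W\subset V$, let $W^+$ consist of $W$ and its neighbors. Let $\Gamma^W$ be the matrix of Definition 1 after all edges meeting $W$ are deleted.

**Lemma 2 (Edge Deletion).** $\Phi(\Gamma,\Gamma^W)\le\sum_{i\in W^+}\mathrm{Deg}(i)A_{ii}$.

**Lemma 3 (Large Eigenvalues).** For $T\ge1$, the eigenvalues of $\Gamma$ that exceed $T$ have sum at most

$$\frac{C}{\sqrt{\log(1+T)}}\sum_i(a_i+v_i).$$

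*Proof of Lemmas 1–3:* See Appendix A.

## IV. Hypothesis-Testing Problem

### A. Random Point Sets and Proximity Graphs

Fix $\lambda>0$, and let $B_n$ be a square or disc of area $n/\lambda$. The set $V=V_n$ consists either of $n$ independent uniform points in $B_n$, or of a Poisson process of intensity $\lambda$ on $B_n$. Let $\mathcal P$ be a Poisson process of intensity $\lambda$ on the whole plane.

**Definition 2 (Regular Rule).** A measurable translation-invariant rule $V\mapsto G(V)$ is *regular* if the following hold.

1. It is stabilizing [11]. That is, there is an almost surely finite radius $R$ such that the edges at $0$ in $G(\{0\}\cup(\mathcal P\cap B(0,R))\cup\mathcal A)$ are the same for all finite sets $\mathcal A$ outside $B(0,R)$.
2. For every $p\geq 1$, $\mathbb E\sum_i\ell_i^p=O(n)$. This is required for the process under study, and for the Poisson process on squares with real $n\ge1$.

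### B. Covariance Under the Two Hypotheses

On a graph with cycles a completion need not exist. We ask for one with a margin that may shrink near close pairs of nodes.

**Definition 3 (Admissible Pair).** The pair $(G,g)$ is *admissible with exponent* $\beta\in[0,2)$ if there is $c\in(0,1]$ such that every finite $V$ has a completion satisfying

$$S\succeq\mathrm{diag}(\delta_i),\qquad\delta_i=c\min(1,\rho_i)^\beta .$$

**Lemma 4 (Examples).** The empty, $k$-nearest-neighbor, fixed-radius disc, Gabriel and relative-neighborhood graphs are regular. So are the Euclidean minimal spanning tree and the Delaunay graph, where two nodes are Delaunay neighbors if their Voronoi cells meet in the convex hull of $V$. The pair $(G,g)$ is admissible in each of the following cases.

- (a) $G$ is a forest of bounded degree, and $1-|g(r)|\ge c'\min(1,r)^\beta$ with $c'>0$ and $0\le\beta<2$.
- (b) $G$ is arbitrary and $g=M\varphi$, where $0\le M<1$ and $\varphi(|x|)$ is a positive-definite function on $\mathbb R^2$ with $\varphi(0)=1$. Here $\beta=0$.
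- (c) $G$ is arbitrary, and $g(|x|)$ is a correlation function on $\mathbb R^2$ with spectral density at least $c'(1+|\kappa|)^{-2-\beta}$, where $c'>0$ and $0<\beta<2$. For example, $g(r)=e^{-ar}$ has $\beta=1$.

*Proof:* See Appendix B.

For $m=0,1$, let $G_m$ be regular and $(G_m,g_m)$ admissible, with matrix $\Gamma_m$. Let $\sigma_m>0$ and $\nu_m\ge0$. The detector sees $V$ and $Y$, and tests

$$\mathcal H_m:\quad Y\sim\mathcal N(0,\Sigma_m),\qquad\Sigma_m=\sigma_m^2\Gamma_m+\nu_m^2I.\tag{5}$$

The problem of [1] has $G_0$ empty, $G_1$ the NNG and $\nu_0=\nu_1=0$. It falls under case (a) with $\beta=0$.

### C. Expression for Log-Likelihood Ratio

Write $t_k=t_k(\Sigma_0,\Sigma_1)$. Let $p_0,p_1$ be the densities given $V$, and let $\Lambda=\log(p_0/p_1)$. Diagonalizing both covariances at once gives, for $s\in[0,1]$,

$$\psi(s;V):=\log\int p_0^{1-s}p_1^s=\frac12\sum_k\big[st_k-\log(1-s+se^{t_k})\big].\tag{6}$$

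Under the density $p_s\propto p_0^{1-s}p_1^s$,

$$\Lambda=\frac12\sum_k\Big[\frac{e^{t_k}-1}{1-s+se^{t_k}}\,\xi_k^2-t_k\Big],\tag{7}$$

where the $\xi_k$ are independent standard normal variables. The function (6) is convex in $s$, vanishes at $s=0,1$, and is $\frac12$-Lipschitz in each $t_k$. Moreover,

$$-\tfrac12 d(\Sigma_0,\Sigma_1)\le\psi(s;V)\le0,\qquad|\partial_s\psi(s;V)|\le\sum_ke^{|t_k|}.\tag{8}$$

The next facts are standard in matrix analysis; see [15] for the metric $d$.

**Lemma 5 (Comparison of Spectra).** For positive-definite $X,Y,X',Y'$ and $Z\succeq0$:

1. $\sum_k|t_k(X,Y)-t_k(X',Y')|\le d(X,X')+d(Y,Y')$. In particular, $d$ obeys the triangle inequality.
2. $d(X+Z,Y+Z)\le d(X,Y)$.
3. $d(X,Y)\le\sqrt{3N\Phi(X,Y)}+3\Phi(X,Y)$.

*Proof:* See Appendix C.

## V. Neyman-Pearson Error Exponents

The false-alarm and miss probabilities $P_F,P_M$ can be *conditional* on $V$ or *averaged* over $V$. The two versions will have the same exponent at a fixed level. They must be distinguished under the constraint $P_F\le e^{-nr}$, because rare placements can dominate an average.

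For that regime we use the weighted error

$$\mathcal E(\gamma;V)=\min_{\text{tests}}\,(P_F+e^{n\gamma}P_M)=\int\min(p_0,e^{n\gamma}p_1).$$

Its averaged counterpart is $\mathbb E\,\mathcal E(\gamma;V)$.

**Lemma 6 (Weighted Error).** For $n\ge16$, every $\gamma\in\mathbb R$ and every $V$,

$$0\le\min_{0\le s\le1}[ns\gamma+\psi(s;V)]-\log\mathcal E(\gamma;V)\le n^{-1/4}\big(n|\gamma|+d(\Sigma_0,\Sigma_1)\big)+n^{1/4}\sqrt N .$$

*Proof:* See Appendix C.

For a function $\psi$ on $[0,1]$ and $r>0$, define

$$\mathsf E_\psi(r)=\sup_{0<s\le1}\frac{-\psi(s)-(1-s)r}{s}.\tag{9}$$

## VI. Evaluation of the Error Exponents

### A. Law of Large Numbers for the Spectrum

**Lemma 7 (Moments of the Potential Matrix).** If $G$ is regular and $(G,g)$ is admissible, there is $p>1$ such that $\mathbb E\sum_ia_i^p\le Cn$. Also, $\sum_ih_i^q$ and $\sum_iv_i^q$ have mean $O(n)$ for every $q\geq1$. These bounds hold for both processes named in Definition 2.

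*Proof:* See Appendix D.

For a square $Q_L$ of side $L$, define the probability measure $\mu_L$ by

$$\int f\,d\mu_L=\frac1{\lambda L^2}\,\mathbb E\sum_kf(t_k),$$

where the $t_k$ are computed on the node set $\mathcal P\cap Q_L$.

**Theorem 1 (LLN).** For the problem (5), $\mu_L$ converges weakly as $L\to\infty$ to a probability measure $\mu$ with $\int e^{|t|}d\mu<\infty$. For every continuous $f$ with $f(t)=O(e^{|t|})$,

$$\frac1n\sum_kf(t_k)\to\int f\,d\mu\qquad\text{in }L^1 .$$

The limit is the same for both point processes and both window shapes.

*Proof:* See Appendix E.

### B. Exponents for General Graphs

**Theorem 2 (Error Exponents).** For the problem (5), put

$$D=\frac12\int(e^t-1-t)\,d\mu(t),\qquad\psi(s)=\frac12\int\big[st-\log(1-s+se^t)\big]d\mu(t).$$

- (a) At every fixed level $\alpha\in(0,1)$, the averaged exponent (1) exists and equals $D<\infty$. The conditional exponent converges to $D$ in probability.
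- (b) For every $r>0$, the least conditional miss probability subject to $P_F\le e^{-nr}$ satisfies $-\frac1n\log P_M\to\mathsf E_\psi(r)$ in probability.
- (c) For fixed positive priors, the conditional Bayes error has exponent $-\min_s\psi(s)$, in probability.

*Proof:* See Appendix F.

Since $\psi'(0)=-D$, we have $\mathsf E_\psi(0+)=D$. Parts (a) and (b) therefore describe one curve.

For the NNG, [1] observed that correlation helps at low variance ratios and hurts at high ones. This reversal holds on every regular graph.

**Corollary 1 (Testing Against Independence).** Let $\Sigma_0=\sigma_0^2I$, $\nu_1=0$ and $K=\sigma_1^2/\sigma_0^2$. The limits $\bar a=\lim\frac1n\mathrm{tr}\,\Gamma_1^{-1}$ and $\bar b=\lim\frac1n\log\det\Gamma_1^{-1}$ exist in $L^1$, and

$$D=\frac12\Big[\log K+\frac1K-1\Big]+\frac12\Big[\frac{\bar a-1}{K}-\bar b\Big].$$

If $\bar b>0$, correlation increases the exponent exactly when $K<(\bar a-1)/\bar b$.

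*Proof:* The numbers $Ke^{t_k}$ are the eigenvalues of $\Gamma_1^{-1}$. Apply Theorems 1 and 2. ∎

### C. Averaging over the Node Locations

**Theorem 3 (Averaged Trade-off).** In (5), let each $G_m$ be empty or a $k_m$-nearest-neighbor graph. Let both pairs be admissible with $\beta=0$, and let $B_n$ be a square. Then

$$\Psi(s)=\lim_{n\to\infty}\frac1n\log\mathbb E\,e^{\psi(s;V_n)}$$

exists for $s\in[0,1]$. For every $r>0$, the least averaged miss probability subject to averaged $P_F\le e^{-nr}$ has exponent $\mathsf E_\Psi(r)$. The averaged Bayes error has exponent $-\min_s\Psi(s)$.

*Proof:* See Appendix G.

This includes the model of [1] on square windows. Jensen's inequality gives $\Psi\ge\psi$. We do not claim that $\Psi$ is the same for the two point processes.

### D. Explicit Form for the Nearest-Neighbor Graph

Put $\omega=\frac{4\pi}3+\frac{\sqrt3}2$ and

$$f_K(x)=\log(1-x^2)+\frac{2x^2}{K(1-x^2)},\qquad q(r)=\pi\lambda r\big(2e^{-\pi\lambda r^2}-e^{-\omega\lambda r^2}\big).$$

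**Theorem 4 (Finiteness Criterion).** Let $\Sigma_0=\sigma_0^2I$ and $\Sigma_1=K\sigma_0^2\Gamma$, where $\Gamma$ is built on the NNG. Let $g$ be any measurable function into $(-1,1)$ with $\limsup_{r\to\infty}|g(r)|<1$. At every fixed level, the exponent (1) is

$$D=\frac12\Big[\log K+\frac1K-1+\int_0^\infty f_K(g(r))\,q(r)\,dr\Big]\in[0,\infty].$$

It is finite if and only if $\int_0^\infty q(r)\,(1-g^2(r))^{-1}dr<\infty$.

*Proof:* See Appendix H.

The formula is that of [1, Theorem 4]; what is new is its range of validity. For $g(r)=e^{-r^\beta}$ with $\beta>0$, the exponent is finite exactly when $\beta<2$. Thus Theorem 2(a) would be false if Definition 3 allowed $\beta=2$.

## VII. Conclusion

One measure $\mu$ governs detection between two possibly hidden GMRFs on regular planar proximity graphs. For graphs with cycles we identify $\mu$ as a limit of finite-window laws, and we have no closed form for it. The normalized LLR is shown to converge in probability, which suffices for the exponents; almost-sure convergence is not claimed.

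Two questions remain open. The first is the averaged trade-off beyond the setting of Theorem 3. The second is the fixed-level exponent for a correlated null in three or more dimensions, where the divergent integral behind Lemma 3 becomes finite.

## Appendix

### A. Proof of Lemmas 1–3

*Lemma 1.* The matrix $(\chi_i\chi_jA_{ij})$ is positive semidefinite. Using this and then (3),

$$\sum_i\delta_i\chi_i^2A_{ii}\le\sum_{i,j}\chi_i\chi_jA_{ij}S_{ij}=\sum_i\chi_i^2-\frac12\sum_{i,j}(\chi_i-\chi_j)^2A_{ij}S_{ij}.$$

Since $|A_{ij}S_{ij}|\le(A_{ii}+A_{jj})/2$, the last term has absolute value at most

$$\frac12\sum_iA_{ii}\sum_{j\sim i}(\chi_i-\chi_j)^2\le\frac12\sum_i\delta_i\chi_i^2A_{ii}.$$

Move it to the left side. ∎

*Lemma 2.* The matrices $\Gamma$ and $\Gamma^W$ agree on the diagonal and on the remaining edges. Hence $\mathrm{tr}((\Gamma^W)^{-1}\Gamma)=N$, and $\Phi(\Gamma,\Gamma^W)=\log\det(A\Gamma^W)$.

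Let $\hat A$ be $A$ with the entries of the deleted edges set to zero. It is the block-diagonal part of $A$ for the partition into $V\setminus W$ and singletons. So it is positive definite, and $\det\hat A\ge\det A$ by Fischer's inequality. Therefore

$$\Phi(\Gamma,\Gamma^W)\le\log\det(\hat A\Gamma^W)\le\mathrm{tr}(\hat A\Gamma^W)-N=\mathrm{tr}((\hat A-A)\Gamma).$$

The right side is at most the sum of $(A_{ii}+A_{jj})/2$ over ordered deleted pairs. Both ends of each such pair lie in $W^+$. ∎

*Lemma 3.* Let $B$ be the spectral part of $\Gamma$ above $T$. Put $\tau=\mathrm{tr}B$ and $\Theta=\sum_i(a_i+v_i)\geq N$. Since $0\preceq B\preceq\Gamma$, we have $|B_{ij}|\le1$. Since $\mathrm{tr}\,\Gamma=N$, we have $\mathrm{tr}(AB)=\mathrm{rank}\,B\le N/T$.

For $\kappa\in\mathbb R^2$, put $B^\kappa_{ij}=B_{ij}\cos(\kappa\cdot(x_i-x_j))$. This matrix is positive semidefinite by the Schur product theorem, and it has trace $\tau$. By (4),

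$$\mathrm{tr}(AB^\kappa)\le\frac NT+\frac{|\kappa|^2}2\sum_{i,j}|A_{ij}|R_{ij}^2\le\Theta\,(T^{-1}+|\kappa|^2).$$

The Cauchy-Schwarz inequality gives $\tau^2\le\mathrm{tr}(AB^\kappa)\,\mathrm{tr}(\Gamma B^\kappa)$. Divide by $T^{-1}+|\kappa|^2$ and average over a standard Gaussian $\kappa$:

$$\tau^2\,\mathbb E_\kappa\frac1{T^{-1}+|\kappa|^2}\le\Theta\sum_{i,j}\Gamma_{ij}B_{ij}e^{-R_{ij}^2/2}\le C\Theta^2 .$$

In two dimensions, the expectation on the left is at least $\frac12e^{-1/2}\log(1+T)$. ∎

### B. Proof of Lemma 4

Stabilization of the $k$-nearest-neighbor graph, the minimal spanning tree and the Delaunay graph is shown in [11, Section 2]. The convex-hull convention has no effect at a node whose Voronoi cell is surrounded by nodes. Gabriel and relative-neighborhood edges are Delaunay edges that pass a test in a bounded region, so these graphs also stabilize. The disc and empty graphs are trivially regular.

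In each nontrivial example, $\ell_i\ge r$ forces a disc of radius $r/2$, centered in the window and passing through $x_i$, to contain at most $k$ nodes in its interior. Here $k=0$ except for the $k$-nearest-neighbor graph. Given $x_i$, any such disc contains one of a bounded number of fixed discs of radius $r/4$ centered in the window. Each of these meets the window in area at least a constant times $r^2$. Thus $\ell_i$ has Gaussian tails, uniformly in $n$ and $x_i$.

(a) By (2), $A\preceq\mathrm{diag}(\sum_j|A_{ij}|)$, and

$$\sum_j|A_{ij}|=1+\sum_{j\sim i}\frac{|g(R_{ij})|}{1-|g(R_{ij})|}\le C\min(1,\rho_i)^{-\beta}.$$

Take $S=\Gamma$.

(b) Take $S=(1-M)I+M(\varphi(R_{ij}))$.

(c) Take $S_{ij}=g(R_{ij})$ for all pairs. Let $w$ be smooth and supported in $B(0,1/2)$, with $\|w\|_2=1$, and put $w_t(x)=t^{-1}w(x/t)$. The rapid decay of $\hat w$ gives

$$\int_0^1t^{\beta-1}|\hat w_t(\kappa)|^2dt\le C(1+|\kappa|)^{-2-\beta}.$$

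By Plancherel's theorem, for some $c''>0$,

$$u^TSu\ge c''\int_0^1t^{\beta-1}\Big\|\sum_ju_jw_t(\cdot-x_j)\Big\|_2^2dt\ge\frac{c''}\beta\sum_ju_j^2\min(1,\rho_j)^\beta .$$

The last step holds because the $j$th bump is orthogonal to all the others when $t\le\rho_j$. ∎

### C. Proof of Lemmas 5 and 6

*Lemma 5.* Diagonalize $X$ and $X'$ by one congruence and take the larger of each pair of diagonal entries. This produces $X^+\succeq X,X'$ with

$$2\log\det X^+-\log\det X-\log\det X'=d(X,X').$$

By the min-max principle, each $t_k(\cdot,Y)$ is increasing. Also $\sum_kt_k(X,Y)=\log\det X-\log\det Y$. Comparing both $X$ and $X'$ with $X^+$ gives $\sum_k|t_k(X,Y)-t_k(X',Y)|\le d(X,X')$. The second argument is handled by symmetry, which proves part 1.

Adding $Z$ moves every quotient $u^TXu/u^TYu$ toward $1$. By the min-max principle it moves every $t_k$ toward $0$, which proves part 2. Part 3 follows from $e^t-1-t\ge\frac13\min(t^2,|t|)$ and the Cauchy-Schwarz inequality. ∎

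*Lemma 6.* The first inequality is $\min(x,y)\le x^{1-s}y^s$.

For the second, put $F(s)=ns\gamma+\psi(s;V)$, $X=\Lambda-n\gamma$ and $\eta=n^{-1/4}$. Let $s$ minimize $F$ on $[\eta,1-\eta]$, and let $\mathbb E_s$ denote expectation under $p_s$. Then

$$\mathcal E(\gamma;V)=e^{F(s)}\,\mathbb E_s\,e^{-sX^--(1-s)X^+}.$$

By (7), $\mathbb E_sX=-F'(s)$ and $\mathrm{Var}_sX\le N/\eta^2$. Jensen's inequality gives

$$\log\mathcal E(\gamma;V)\ge F(s)-s\,F'(s)^+-(1-s)F'(s)^--\sqrt N/\eta .$$

If $F'(s)>0$, then $s=\eta$. Convexity and (8) then give

$$F'(\eta)\le\frac{F(1)-F(\eta)}{1-\eta}\le n|\gamma|+d(\Sigma_0,\Sigma_1).$$

If $F'(s)<0$, then $s=1-\eta$, and the same bound holds for $-F'(s)$. ∎

### D. Proof of Lemma 7

Call nonnegative node variables $X_i$ *moderate* if $\mathbb E\sum_iX_i^q=O(n)$ for every $q\geq1$. Sums and products of moderate variables are moderate.

*Step 1: geometric variables.* The $j$-point intensities of $V$ are at most $\lambda^j$, and $(1+|x|)^{-3}$ is bounded and integrable. Expanding integer powers shows that $v_i$ is moderate. Since $\mathrm{Deg}(i)\le v_i(1+\ell_i)^3$, so is $h_i$.

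Put $\theta=1/100$. For a node $o$, define

$$\Xi_o=\max_i\frac{h_i}{(1+R_{oi})^{\theta}},\qquad Z_o(r)=\#\{i:R_{oi}\le2r,\ \rho_i\le r^{-3/4}\}.$$

For $q\ge300$ we have $\sum_o\Xi_o^q\le\sum_ih_i^qv_i$. So $\Xi_o$ is moderate.

Let $T_o$ be the least power of two such that every power of two $r\ge T_o$ satisfies

$$r^\theta\ge3\Xi_o\qquad\text{and}\qquad Z_o(r)\le r^{3/4}.\tag{10}$$

Suppose $r$ is large and $Z_o(r)>r^{3/4}$. The NNG has degrees at most six, so a greedy choice among its edges yields $j=\lceil r^{3/4}/30\rceil$ disjoint pairs of nodes. These pairs avoid $o$, lie in $B(x_o,3r)$, and have length at most $r^{-3/4}$. The expected number of nodes $o$ with such a family is at most

$$n\,(9\pi^2\lambda^2r^{1/2})^j/j!\,.$$

The factor after $n$ decays faster than every power of $r$. Summing over powers of two shows that $T_o$ is moderate.

*Step 2: a weight centered at $o$.* For each non-isolated node $i$, put

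$$I_i=[R_{oi}-\ell_i,\,R_{oi}+\ell_i],\qquad w_i=\frac1{2\ell_i}\sqrt{\frac{\delta_i}{\mathrm{Deg}(i)}}.$$

Let $w(u)$ be the minimum of $1$ and of all $w_i$ with $u\in I_i$. Define

$$\chi_i=\exp\Big(-\int_0^{R_{oi}}w(u)\,du\Big).$$

If $j\sim i$, then $|\log(\chi_j/\chi_i)|\le w_i\ell_i\le\frac12$. Hence $|\chi_j-\chi_i|\le\chi_i\sqrt{\delta_i/\mathrm{Deg}(i)}$. Lemma 1 applies, and $\chi_o=1$, so

$$A_{oo}\le\frac2{\delta_o}\sum_i\chi_i^2.\tag{11}$$

*Step 3: decay of the weight.* Let $r\ge T_o$ be a power of two; note that $r\ge3^{100}$. By (10), a node with $R_{oi}>2r$ has $\ell_i\le R_{oi}^{2\theta}<R_{oi}/2$, so its interval misses $[0,r]$. A node with $R_{oi}\le2r$ has $h_i\le r^{2\theta}$.

The intervals of the nodes counted by $Z_o(r)$ therefore have total length at most $2r^{3/4+2\theta}\le r/2$. Every other node with $R_{oi}\le2r$ has $\delta_i\ge cr^{-3/2}$, and thus $w_i\ge\frac12\sqrt c\,r^{-4/5}$. It follows that

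$$\int_0^rw(u)\,du\ge\tfrac14\sqrt c\,r^{1/5}.$$

Consequently $\chi_i^2\le CT_o^3(1+R_{oi})^{-3}$ for all $i$. By (11),

$$a_o\le C\,h_o^3T_o^3v_o/\delta_o .$$

The numerator is moderate. The expected number of nodes with $\rho_i\le t$ is at most $\pi\lambda t^2n$, so $\mathbb E\sum_i\delta_i^{-p'}=O(n)$ whenever $\beta p'<2$. Choose $1<p<p'$ with $\beta p'<2$ and apply Hölder's inequality. ∎

### E. Proof of Theorem 1

*Step 1: uniform integrability.* We first show that

$$\lim_{T'\to\infty}\sup_n\frac1n\,\mathbb E\sum_k(e^{|t_k|}-T')^+=0.\tag{12}$$

Let $a_i$ refer to $\Gamma_1$, and put $H=\mathrm{diag}(a_i\mathbf 1\{a_i>M\})$ for some $M\geq1$. By (4), $\Sigma_1^{-1}\preceq\sigma_1^{-2}(MI+H)$. Let $B$ be the spectral part of $\Gamma_0$ above $T$. Then $\Sigma_0\preceq(\sigma_0^2T+\nu_0^2)I+\sigma_0^2B$, and so

$$\Sigma_0^{1/2}\Sigma_1^{-1}\Sigma_0^{1/2}\preceq T'I+\sigma_1^{-2}\big(M\sigma_0^2B+\Sigma_0^{1/2}H\Sigma_0^{1/2}\big),$$

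where $T'=\sigma_1^{-2}M(\sigma_0^2T+\nu_0^2)$.

The left side has eigenvalues $e^{t_k}$. By eigenvalue monotonicity, $\sum_k(e^{t_k}-T')^+$ is at most the trace of the second term on the right. The diagonal of $\Sigma_0$ is constant, so Lemmas 3 and 7 give

$$\frac1n\,\mathbb E\sum_k(e^{t_k}-T')^+\le C\Big(\frac M{\sqrt{\log(1+T)}}+M^{1-p}\Big).$$

Choose $M$ large and then $T$ large. Exchanging the hypotheses treats $e^{-t_k}$ and proves (12).

*Step 2: cutting into cells.* Obtain $V$ from $\mathcal P\cap B_n$. In the binomial case, add or delete uniformly chosen points until there are $n$; on average at most $\sqrt n$ points change.

Tile the plane by squares of side $L$, with $\lambda L^2\ge1$. Call a cell $Q$ *good* if $Q\subset B_n$ and $V\cap Q=\mathcal P\cap Q$. For fixed $L$, on average $O(\sqrt n)$ cells meeting $B_n$ are not good. By the Cauchy-Schwarz inequality, they contain on average $o(n)$ points of $V$ and of $\mathcal P$.

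Fix one hypothesis and drop its index. Let $G'$ be the union of the graphs $G(V\cap Q)$ over good cells, with all other nodes isolated. Its matrix $\Gamma'$ is block diagonal. Let $W$ be the set of nodes whose neighbors in $G(V)$ and $G'$ differ.

A node in a good cell lies outside $W$ if its stabilization radius is less than its distance to the cell boundary. By the Mecke formula,

$$\mathbb E|W|\le n\,\eta(L)+o(n),\qquad\text{where }\eta(L)\to0\text{ as }L\to\infty.$$

Deleting the edges that meet $W$ from $G(V)$ or from $G'$ gives the same graph. Since $|W^+|\le\sum_{i\in W}h_i$, Lemmas 2 and 7 and Hölder's inequality give

$$\mathbb E\,\Phi(\Gamma,\Gamma^W)\le Cn\big(\eta(L)+o(1)\big)^{(1-1/p)/2}.$$

The same bound holds for $\Phi(\Gamma',\Gamma^W)$. To see this, apply Lemma 7 to $\mathcal P\cap Q$ in each cell contained in $B_n$; the resulting constant does not depend on $L$.

Lemma 5 now yields $\limsup_n\frac1n\mathbb E\,d(\Sigma,\Sigma')\le\varepsilon(L)$, where $\Sigma'=\sigma^2\Gamma'+\nu^2I$ and $\varepsilon(L)\to0$. We take $\varepsilon(L)$ large enough for both hypotheses.

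*Step 3: the limit.* Let $f$ be bounded and 1-Lipschitz. Apart from $o(n)$ in mean, $\sum_kf(t_k(\Sigma_0',\Sigma_1'))$ is a sum of independent, identically distributed contributions from the cells inside $B_n$. The ordinary LLN and part 1 of Lemma 5 give

$$\limsup_n\mathbb E\Big|\frac1n\sum_kf(t_k)-\int f\,d\mu_L\Big|\le2\varepsilon(L).$$

Hence $\int f\,d\mu_L$ is Cauchy in $L$. The measures $\mu_L$ are tight by (12), so they have a weak limit $\mu$, and the theorem holds for bounded Lipschitz $f$. By (12), $\int e^{|t|}d\mu<\infty$, and the convergence extends to every continuous $f=O(e^{|t|})$. ∎

### F. Proof of Theorem 2

(a) Use (7) with $s=0$. The conditional mean of $\Lambda/n$ tends to $D$ by Theorem 1. The remainder is

$$\frac1{2n}\sum_k(e^{t_k}-1)(\xi_k^2-1).$$

The terms with $e^{t_k}\le T$ contribute variance $O(T^2/n)$. By (12), the other terms have $L^1$ norm tending to zero as $T\to\infty$, uniformly in $n$. So $\Lambda/n\to D$ in probability under $\mathcal H_0$.

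The test that accepts $\mathcal H_0$ when $\Lambda>n(D-\varepsilon)$ has $P_F\to0$ and $P_M\le e^{-n(D-\varepsilon)}$. Conversely, any test of level $\alpha$ satisfies

$$P_M\ge e^{-n(D+\varepsilon)}\big(1-\alpha-\mathbb P_0\{\Lambda>n(D+\varepsilon)\}\big).$$

Both statements apply to averaged and to conditional probabilities.

(b), (c) By Theorem 1 and (8), $\psi(s;V)/n\to\psi(s)$ in probability, uniformly in $s$. Lemma 6 then gives, for every $\gamma$,

$$\frac1n\log\mathcal E(\gamma;V)\to J(\gamma):=\min_{0\le s\le1}[s\gamma+\psi(s)].\tag{13}$$

The case $\gamma=0$ is (c).

For (b), put $\gamma_r=\sup_{0<s\le1}(-r-\psi(s))/s=\mathsf E_\psi(r)-r$. This is finite because $\psi$ is Lipschitz and $\psi(0)=0$.

If $\gamma<\gamma_r$, then $J(\gamma)<-r$. With probability tending to one, the test attaining $\mathcal E(\gamma;V)$ then has $P_F\le e^{-nr}$ and $P_M\le e^{-n(r+\gamma)}$.

If $\gamma>\gamma_r$, then $J(\gamma)>-r$. With probability tending to one, $\mathcal E(\gamma;V)\ge2e^{-nr}$. Every test with $P_F\le e^{-nr}$ then has $P_M\ge e^{-n(r+\gamma)}$. Let $\gamma\to\gamma_r$ from each side. ∎

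### G. Proof of Theorem 3

We use the block-tilting method familiar from large deviations for point processes [16]. Put $\Psi_n(s)=\log\mathbb E\,e^{\psi(s;V_n)}$.

*Step 1: deterministic bounds.* The degrees are at most a constant $\Delta$, and $\delta_i=c$. Lemma 1 with $\chi\equiv1$ gives $\mathrm{tr}A\le2N/c$. With (4), this gives $\sum_ke^{|t_k|}\le CN$. By (8),

$$-CN\le\psi(s;V)\le0,\qquad|\partial_s\psi(s;V)|\le CN.\tag{14}$$

Choose $\vartheta\in(0,1)$ with $\Delta(\vartheta^{-1}-1)^2\le c$. For $W\subset V$, apply Lemma 1 with $\chi_i=\vartheta^{\mathrm{dist}(i,W^+)}$, using graph distance. For every integer $j\ge0$ we obtain

$$\sum_{i\in W^+}A_{ii}\le\frac2c\big[(\Delta+1)^{j+1}|W|+\vartheta^{2j}N\big].$$

Now partition $V$, and let $W$ be the set of nodes whose neighbors change under either hypothesis when the graphs are built on each part separately. As in Appendix E, Lemmas 2 and 5 give, for every $\varepsilon>0$,

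$$\sup_s\Big|\psi(s;V)-\sum_{\text{parts }V'}\psi(s;V')\Big|\le\varepsilon N+C_\varepsilon|W|.\tag{15}$$

*Step 2: blocks.* Fix an integer $n'$, and let $U$ be a copy of $V_{n'}$ on a square of side $L=\sqrt{n'/\lambda}$. Write $o'(1)$ for a quantity that vanishes when $n\to\infty$ and then $n'\to\infty$. The window $B_n$ contains $J_n=n/n'-O(\sqrt n)$ disjoint cells of side $L$.

There is an event of probability at least $e^{-n\,o'(1)}$, given which the cells contain independent copies of $U$ and only $O(\sqrt n)$ nodes lie elsewhere. In the Poisson case, require the rest of the window to be empty. In the binomial case, require exactly $n'$ nodes in each cell; by Stirling's formula this has probability at least $(e\sqrt{n'})^{-J_n}/(e\sqrt n)$.

Partition $V$ into the cells and the rest, and put $k=\max(k_0,k_1)$. Let $b(U)$ count the nodes within $\sqrt L$ of the cell boundary. Any other node keeps its $k$ nearest neighbors if it has at least $k$ other nodes within distance $\sqrt L$. A square of side $\sqrt L/2$ contains at most $k$ nodes that fail this condition. Therefore

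$$|W|\le C\sum_{\text{cells }Q}\big(b(V\cap Q)+L+1\big)+O(\sqrt n).\tag{16}$$

*Step 3: tilting.* Fix $s_*\in[0,1]$. Tilt the law of $U$ by the density $\exp(\psi(s_*;U)-\Psi_{n'}(s_*))$, and write $\hat{\mathbb E}$ for the tilted expectation. By (14) and Jensen's inequality, the relative entropy of the tilt satisfies

$$\mathsf H=\hat{\mathbb E}\psi(s_*;U)-\Psi_{n'}(s_*)\le Cn'.$$

If $X$ is the number of nodes in a fixed region and $z>0$, the entropy inequality gives

$$z\,\hat{\mathbb E}X\le\mathsf H+\log\mathbb Ee^{zX}\le Cn'+(e^z-1)\,\mathbb EX.$$

Taking $z=1$ yields $\hat{\mathbb E}|U|\le Cn'$. Since $\mathbb E\,b(U)=O(n'^{3/4})$, taking $z$ large yields $\hat{\mathbb E}\,b(U)=o(n')$, uniformly in $s_*$. By (14), the first bound also shows that the functions $\Psi_{n'}/n'$ are uniformly Lipschitz.

Tilt all the cells independently. By the LLN and (14)–(16), with tilted probability tending to one,

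$$N\le Cn,\qquad\sup_s\big|\psi(s;V)-J_n\hat{\mathbb E}\psi(s;U)\big|\le n\,o'(1),\tag{17}$$

and the logarithm of the tilting density is $J_n\mathsf H+o(n)$. So (17) has probability at least $\exp(-J_n\mathsf H-n\,o'(1))$ under the original law.

Taking $s=s_*$ gives $\Psi_n(s_*)\ge J_n\Psi_{n'}(s_*)-n\,o'(1)$. Hence $\liminf\Psi_n/n\ge\limsup\Psi_{n'}/n'$. The limit $\Psi$ therefore exists, is Lipschitz, and is approached uniformly.

Finally, fix $\gamma$, and let $s_*$ minimize $n's\gamma+\Psi_{n'}(s)$. The convex function $n's\gamma+\hat{\mathbb E}\psi(s;U)$ has the same derivative at $s_*$, so it too is minimized there. Applying Lemma 6 on the event (17) gives

$$\log\mathbb E\,\mathcal E(\gamma;V)\ge ns_*\gamma+J_n\Psi_{n'}(s_*)-n\,o'(1).$$

Lemma 6 also gives $\log\mathbb E\,\mathcal E(\gamma;V)\le\min_s[ns\gamma+\Psi_n(s)]$. Thus (13) holds for the averaged error, with $\Psi$ in place of $\psi$. The rest of Appendix F applies unchanged. ∎

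### H. Proof of Theorem 4

For bounded measurable $F$, the LLN for stabilizing graphs [11], with the limit evaluated as in [1, Lemma 3], gives

$$\frac1n\sum_{\text{edges }e}F(R_e)\to\int_0^\infty F(r)q(r)\,dr\qquad\text{in probability}.$$

Put $u=1/(1-g^2)$. Under $\mathcal H_0$, write $Y_i=\sigma_0\xi_i$. By (2) and $\det\Gamma=\prod_e(1-g^2(R_e))$ [1, Theorem 1],

$$2\Lambda=\sum_i\Big[\log K+\Big(\frac1K-1\Big)\xi_i^2\Big]+\sum_eX_e,\qquad X_e=-\log u+\frac{u(\xi_i-g\xi_j)^2-\xi_i^2}{K}.$$

Here $e=(i,j)$, and $u,g$ are evaluated at $R_e$. Given $V$, the mean of $X_e$ is $f_K(g(R_e))$. The edges with $u\le T$ contribute conditional variance $O_T(N)$, because degrees are bounded. Their sum divided by $n$ thus converges in probability to $\int_{\{u\le T\}}f_K(g)\,q\,dr$.

Suppose $\int uq\,dr<\infty$. For large $T$, the set $\{u>T\}$ is bounded, and on it $q(r)$ is comparable to $r$. Edge lengths have intensity at most $\pi\lambda nr\,dr$, and $\mathbb E[|X_e|\mid V]\le Cu$. The remaining edges therefore contribute at most $Cn\int_{\{u>T\}}u\,r\,dr$ in $L^1$, and this integral vanishes as $T\to\infty$. So $\Lambda/n\to D$ in probability.

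Suppose instead that $\int uq\,dr=\infty$. The variable $\zeta=(\xi_i-g\xi_j)/\sqrt{1+g^2}$ is standard normal. Minimizing $-\log u+u\zeta^2/K$ over $u>0$ gives

$$X_e\ge1+\log(\zeta^2/K)-\xi_i^2/K.$$

So the negative parts of all the $X_e$ have total mean $O(n)$, whatever the value of $T$. On the other hand, $f_K(g)\ge u/K-C$, so $\int_{\{u\le T\}}f_K(g)\,q\,dr\to\infty$. Hence $\Lambda/n\to\infty$ in probability.

In both cases, the testing argument of Appendix F(a) finishes the proof. ∎
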